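# Relative Chow–Künneth decompositions for Morse fibrations and the variational Hodge conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a projective morphism from a smooth complex variety to a curve, with nondegenerate critical points. We show that Grothendieck's variational Hodge conjecture, which concerns only smooth families, forces every relation among the vanishing cycles of a fiber of $f$ to come from an algebraic cycle on that fiber. Unconditionally, this algebraicity is the only obstruction to extending a Chow–Künneth decomposition of the generic fiber to a relative one. It also follows from the variational conjecture that every monodromy equivariant map between the vanishing cohomologies of two Lefschetz pencils is algebraic, and that resolutions of odd-dimensional nodal hypersurfaces satisfy the Hodge conjecture and have Chow–Künneth decompositions.

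## Introduction

Let $f:X\to C$ be a surjective projective morphism from a smooth connected variety of dimension $n\ge2$ to a smooth curve. We call $f$ a *Morse fibration* if its critical points are nondegenerate. A fiber may contain any number of them. The decomposition theorem [BBD] then reads

$$\mathbf Rf_*\mathbf Q_X[n]\cong\bigoplus_k \mathrm{IC}_C(L^k)[n-1-k]\oplus\bigoplus_{c\in C}P_c. \tag{0.1}$$

Here $L^k$ is the local system $R^kf_*\mathbf Q$ on the set of regular values, and $P_c$ is a vector space supported at $c$.

Let $Y=X_c$ have nodes $p_1,\dots,p_r$, and let $X_t$ be a nearby fiber. There is an exact sequence

$$0\to H_n(X_t)\to H_n(Y)\xrightarrow{\ \theta\ }\mathbf Q^r\to H_{n-1}(X_t), \tag{0.2}$$

where the last map sends the basis vectors to the vanishing cycles $\delta_1,\dots,\delta_r$. Thus $R_c:=\mathrm{Im}\,\theta$ is the space of linear relations among the $\delta_i$. Let $\nu:\widetilde Y\to Y$ be the blow-up of the nodes.

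**Proposition 1.** *There is an isomorphism $R_c\cong P_c$, and both spaces vanish if $n$ is odd. If $n=2m$, and homological and numerical equivalence agree for $(m-1)$-cycles on $\widetilde Y$, then $\theta(\mathrm{CH}_m(Y))=R_c$.*

We call $R_c$ *algebraic* if $n$ is odd or this last equality holds. It holds for $n\le4$ by [Li]. For even $n\ge6$ it is a case of the Hodge conjecture. These Hodge classes were studied for nodal hypersurfaces by Schoen [Sc], and they underlie Thomas' reformulation of the Hodge conjecture [Th]. Their description is topological and produces no subvariety of $Y$.

We deduce their algebraicity from Grothendieck's variational Hodge conjecture [Gr]:

**(V)** *Let $g$ be a smooth projective morphism onto a smooth connected curve $S$, and let $\alpha\in H^0(S,R^{2k}g_*\mathbf Q)$. If $\alpha_s$ is algebraic for one $s\in S$, then it is algebraic for all $s$.*

This follows from the Lefschetz standard conjecture [An], and it implies the Hodge conjecture for abelian varieties ([Ab], [An]).

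**Theorem 1.** *Assume* (V). *Then $R_c$ is algebraic for every Morse fibration $f:X\to C$ and every $c\in C$.*

Conjecture (V) does not apply directly, since $Y$ is singular and no deformation of $Y$ carrying the required cycle is given. We encode a relation as a flat class in a family of double covers of $X$. After an alteration this family acquires a new smooth fiber, on which the class is a combination of disjoint projective spaces. We use (V) only for such classes.

As in [MS], a *relative Chow–Künneth decomposition* of $f$ consists of mutually orthogonal projectors $\pi_k,\pi_c\in\mathrm{CH}_n(X\times_CX)$ with sum the diagonal. They are required to act on the perverse cohomology sheaves as the projections to the corresponding summands of (0.1). The next result assumes no conjecture.

**Theorem 2.** *Let $f:X\to C$ be a Morse fibration whose generic fiber has a Chow–Künneth decomposition over $\mathbf C(C)$. The following are equivalent.*

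(a) *Every $R_c$ is algebraic.*

(b) *There is a relative Chow–Künneth decomposition of $f$ in which each $\pi_c$ is represented by a cycle on $X_c\times X_c$.*

*In particular,* (b) *holds if $n$ is odd, if $n\le4$, or if* (V) *is true.*

Corti and Hanamura [CH] obtained relative decompositions in general from the standard conjectures together with Murre's conjectures. Saito [Sa] treated morphisms to curves with isolated singularities when the general fiber has cohomology of level at most one. Müller-Stach and Saito [MS] treated all nonconstant morphisms of threefolds. The construction of projectors from an intersection form goes back to [dCM].

For a Morse fibration $f:X\to\mathbf P^1$ and a regular value $t$, the *vanishing cohomology* $V\subset H^{n-1}(X_t)$ is the orthogonal complement of the image of $H^{n-1}(X)$.

**Theorem 3.** *Assume* (V). *Let $f_j:X_j\to\mathbf P^1$ $(j=1,2)$ be Morse fibrations, for instance Lefschetz pencils on arbitrary smooth projective varieties. Let $U$ be the set of common regular values, and $V_j$ the vanishing cohomology at $t\in U$. Then every $\pi_1(U,t)$-equivariant linear map $V_1\to V_2$ is induced by an algebraic cycle on $X_1\times_{\mathbf P^1}X_2$.*

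The map is not assumed to be algebraic on any fiber.

**Corollary.** *Assume* (V). *Let $Y\subset\mathbf P^{2m}$, $m\ge2$, be a hypersurface whose singularities are nodes. Then $H_{2m}(Y)$ and all the even cohomology of $\widetilde Y$ are spanned by algebraic cycles. Moreover $\widetilde Y$ satisfies the Lefschetz standard conjecture and has an absolute Chow–Künneth decomposition.*

If $Y$ has degree $d$, then $\dim H_{2m}(Y)-1$ measures the failure of the nodes to impose independent conditions on forms of degree $md-2m-1$, see [Di]. So (V) turns this linear algebra condition into the existence of $m$-dimensional subvarieties of $Y$ that are not homologous to multiples of a linear section.

These results do not settle the absolute Chow–Künneth problem for general threefolds discussed in [MS]. Nor do we prove that (V) implies the standard conjectures in general.

**Convention.** Varieties are quasi-projective over $\mathbf C$. Chow groups, homology and cohomology have rational coefficients. Tate twists in cohomology are omitted.

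## 1. Preliminaries

**1.1. Proof of Proposition 1.** Choose a local coordinate $t$ at $c$, and coordinates at each $p_i$ in which $f=\sum x_k^2$. Let $D=\{|t|<\varepsilon\}$ be a small disc, so that $X_D=f^{-1}(D)$ retracts onto $Y$. Take $0<t<\varepsilon$.

The homology of $(X_D,X_t)$ is concentrated in degree $n$, with a basis given by the real discs $\{x\in\mathbf R^n:|x|^2\le t\}$ at the $p_i$. This gives (0.2), and shows that summands supported at $c$ occur only in degree $0$ in (0.1).

At $p_i$ put $L_i=\{x\in\sqrt{-1}\,\mathbf R^n:|x|^2<\varepsilon\}$. This is a closed submanifold of $X_D$ disjoint from $X_t$. It meets $Y$ only at $p_i$, and meets the $i$-th real disc transversally there. With a suitable orientation, the components of $\theta$ are therefore

$$\theta_i(u)=u\cdot L_i\qquad(u\in H_n(Y)). \tag{1.1.1}$$

The classes $\theta_i\in H^n(Y)$ span the kernel of $H^n(Y)\to H^n(X_t)$. This kernel is $P_c$, because the stalk of an intersection complex on a curve injects into the nearby stalk. Hence $\dim P_c=\dim R_c$.

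Consider the intersection form

$$\iota:H_n(Y)\to H_n^{BM}(X_D)=H^n(X_D)=H^n(Y).$$

It is the map from the costalk to the stalk of (0.1) at $c$, in degree $0$. This map is the identity on $P_c$. It vanishes on the other summands, since each has its costalk and stalk in different degrees. Also $\iota$ kills $H_n(X_t)$, as $X_t\cap Y=\emptyset$. So it induces

$$\iota:R_c\xrightarrow{\ \sim\ }P_c. \tag{1.1.2}$$

If $n$ is odd, the $\delta_i$ are disjoint spheres of self-intersection $\pm2$, and $R_c=0$.

Let $n=2m$, and let $Q_i=\nu^{-1}(p_i)$ be the exceptional quadrics. They have no odd cohomology, so $\nu^*:H^n(Y)\to H^n(\widetilde Y)$ is injective. By (1.1.1), $\nu^*\theta_i$ comes from $H^n(\widetilde Y,\widetilde Y\setminus Q_i)=H_{n-2}(Q_i)$. Thus

$$\nu^*P_c\ \text{ consists of classes of algebraic }(m-1)\text{-cycles}. \tag{1.1.3}$$

Under the hypothesis of the proposition, no nonzero element of $P_c$ is orthogonal to all $m$-cycles on $Y$. This means that $\theta(\mathrm{CH}_m(Y))=R_c$. ∎

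**1.2. Relative correspondences.** We use the category of Chow motives over $C$, see [CH]. The endomorphism algebra of $h(X/C)$ is $A=\mathrm{CH}_n(X\times_CX)$, and it acts on $\mathbf Rf_*\mathbf Q_X$. Restriction to the generic point is a surjective ring homomorphism $A\to A_\eta$. Its kernel $I$ is spanned by cycles supported on the products $X_c\times X_c$.

Regard $\widetilde Y$ as a variety over the point $c$, and $\nu$ as a morphism to $X$. Every $n$-cycle on $Y\times Y$ is the image of some $\alpha\in\mathrm{CH}_n(\widetilde Y\times\widetilde Y)$. Its class in $A$ is then the composite

$$h(X/C)\xrightarrow{\nu^*}h(\widetilde Y/C)\xrightarrow{\alpha}h(\widetilde Y/C)(-1)\xrightarrow{\nu_*}h(X/C). \tag{1.2.1}$$

**1.3. Lemma.** *For a Morse fibration, every element of $I$ is a root of a nonzero polynomial over $\mathbf Q$.*

*Proof.* Elements supported over different points have product zero. So it suffices to treat $a=\nu_*\alpha\nu^*$ as in (1.2.1).

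The correspondence $\nu^*\nu_*$ is the pull-back of the diagonal of $X$ to $\widetilde Y\times\widetilde Y$. Outside $\bigcup_iQ_i\times Q_i$, the self-intersection formula [Fu] identifies it with the first Chern class of the normal bundle of $Y_{\rm reg}$, placed on the diagonal. This normal bundle is trivial. By localization, $\nu^*\nu_*$ is supported on $\bigcup_iQ_i\times Q_i$.

Quadrics are cellular, so $\nu^*\nu_*$ is a sum of external products of cycles. It therefore factors through a finite sum $T$ of Tate motives over $c$. Hence $a^2=vu$ with $u:h(X/C)\to T$ and $v:T\to h(X/C)$. Since $\mathrm{End}(T)$ is finite-dimensional, $F(uv)=0$ for some polynomial $F\ne0$. Then $a^2F(a^2)=vF(uv)u=0$. ∎

For surfaces, a nodal degeneration has a simultaneous resolution after base change [At]. In higher even dimensions one cannot in general fill in a smooth fiber, see [Vo]. The following proposition does so after changing the general fiber.

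**1.4. Proposition.** *Let $g:\mathcal W\to S$ be flat and projective of relative dimension $2m\ge2$ over a smooth curve, and let $0\in S$. Assume that $g$ is smooth outside a finite set $\Sigma\subset W_0$, and that both $\mathcal W$ and $W_0$ have nodes at the points of $\Sigma$.*

*After replacing $S$ by a Zariski neighborhood of $0$, there are a smooth projective family $\mathcal W'\to S$, an $S$-morphism $\pi:\mathcal W'\to\mathcal W$, and a classical neighborhood $B$ of $\Sigma$ with the following properties.*

(i) *For $s\ne0$ the map $\pi_s:W'_s\to W_s$ is generically finite of degree $2^{2m+2}$.*

(ii) *Let $s\ne0$ be close to $0$, and let $\xi\in H_{2m}(W_s)=H^{2m}(W_s)$ be represented by a topological cycle in $B\cap W_s$. Then the parallel transport of $\pi_s^*\xi$ to $W'_0$ is a linear combination of the classes of disjoint subvarieties isomorphic to $\mathbf P^m$.*

*Proof.* We may assume $S$ affine. Set $e=2m+2$, $W_0^\circ=W_0\setminus\Sigma$, and

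$$\mathcal C=\Big\{y\in\mathbf C^e:\sum y_j^2=0\Big\}.$$

We construct a finite cover carrying global coordinates that identify every node with the vertex of $\mathcal C$. Then we blow up the inverse image of a maximal isotropic subspace.

**Step 1** (a diagonal relation). For $P\in\Sigma$, with maximal ideal $\mathfrak m_P$, write the completed local ring as $\mathbf C[[z_1,\dots,z_e]]/(\sum z_j^2)$. Let $H$ be a sufficiently ample line bundle, trivialized near each $P$. Choose $x_1,\dots,x_e\in H^0(\mathcal W,H)$, general subject to $x_j\equiv z_j$ modulo $\mathfrak m_P^{e+1}$ for all $P$. The sections vanishing modulo these ideals have no base point outside $\Sigma$. So for every $J\subset\{1,\dots,e\}$,

$$\dim\big(W_0^\circ\cap\{x_j=0\text{ for }j\in J\}\big)\le2m-|J|, \tag{1.4.1}$$

the set being empty if the right side is negative. After shrinking $S$, the common zero set of the $x_j$ is $\Sigma$.

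The $x_j$ generate $\mathfrak m_P$, so $\mathfrak m_P^{e+1}\subset(x_1^2,\dots,x_e^2)$. Therefore

$$\sum x_j^2\in\mathfrak m_P^{e+2}\subset\mathfrak m_P\cdot(x_1^2,\dots,x_e^2).$$

This gives a relation among the $x_j^2$ in $\mathcal O_{\mathcal W,P}$ whose coefficients are all units.

Let $\mathcal R$ be the kernel of $(x_1^2,\dots,x_e^2):\mathcal O^{\oplus e}\to H^2$. Outside $\Sigma$ it is a subbundle of rank $e-1$. Choose a line bundle $M$ and a finite-dimensional space $\Gamma$ of sections generating $\mathcal R\otimes M^2$. A general $d=(d_1,\dots,d_e)\in\Gamma$ satisfies

$$\sum d_jx_j^2=0,\qquad d_j(P)\ne0\ \text{ for all }j\text{ and }P\in\Sigma.$$

Define $\mathcal W_1$ in the total space of $M^{\oplus e}$ by the equations $w_j^2=d_j$. It is finite and flat of degree $2^e$ over $\mathcal W$, and étale over $\Sigma$. The sections $y_j=x_jw_j$ of $H\otimes M$ satisfy $\sum y_j^2=0$ on $\mathcal W_1$.

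Choose a linear subspace $\mathcal L\subset\mathcal C$ of dimension $m+1$ with all Plücker coordinates nonzero. This is possible because each of the two families of such subspaces is irreducible and stable under the signed permutation matrices of determinant one. Let $\Lambda\subset\mathcal W_1$ be the subscheme defined by $y\in\mathcal L$.

**Step 2** (smoothness away from the nodes). Let $\mathcal T$ be the total space of $M^{\oplus e}$ over $W_0^\circ$. After local trivialization, $y=(x_jw_j)$ is a map $\mathcal T\to\mathbf C^e$.

By (1.4.1), $\dim y^{-1}(0)\le2m=e-2$. At a point with $y\ne0$, put $J=\{j:y_j\ne0\}$. Differentiating in the $w_j$ shows that the image of $dy$ contains the coordinate subspace $\mathbf C^J$. Hence $y^{-1}(\mathcal C\setminus0)$ is smooth of codimension one. If moreover $y\in\mathcal L$, the condition on the Plücker coordinates gives $|J|\ge m+2$ and $\mathcal L+\mathbf C^J=\mathbf C^e$. Hence $y^{-1}(\mathcal L\setminus0)$ is smooth of codimension $m+1$.

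Let $\mathcal E$ be the total space of $\mathcal R\otimes M^2$ over $W_0^\circ$. Squaring the $w_j$ defines a map $y^{-1}(\mathcal C)\to\mathcal E$. The evaluation map $W_0^\circ\times\Gamma\to\mathcal E$ is smooth of relative dimension $\dim\Gamma-(e-1)$. Pull the three loci above back along it, and project to $\Gamma$. The first has dimension less than $\dim\Gamma$. The other two are smooth, so generic smoothness applies to them.

For general $d$ we conclude that, over $W_0^\circ$:

- $y$ has no zero on $\mathcal W_1$;
- the special fiber of $\mathcal W_1$ is smooth of dimension $2m$;
- the special fiber of $\Lambda$ is smooth of dimension $m$.

By flatness, $\mathcal W_1\to S$ is smooth at these points.

Take linear coordinates $(a,b)\in\mathbf C^{m+1}\times\mathbf C^{m+1}$ in which $\mathcal C=\{\sum a_kb_k=0\}$ and $\mathcal L=\{b=0\}$. At a point of $\Lambda$ with $y\ne0$, some $a_k$ is a unit. So $\Lambda$ is locally defined by $m$ equations, and it is smooth over $S$ at its points over $W_0^\circ$.

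Let $\mathcal W'$ be the blow-up of $\mathcal W_1$ along $\Lambda$, with its map $\pi$ to $\mathcal W$. We have shown that $\mathcal W'\to S$ is smooth along $\pi^{-1}(W_0^\circ)$.

**Step 3** (smoothness over the nodes). At a point of $\mathcal W_1$ over $\Sigma$, the $y_j$ generate the maximal ideal. So $y$ embeds the analytic germ of $\mathcal W_1$ in the integral germ $(\mathcal C,0)$. The dimensions agree, so this is an isomorphism. It takes $\Lambda$ to $\mathcal L$. The blow-up of $\mathcal C$ along $\mathcal L$ is

$$\mathcal N=\Big\{(a,b,[\lambda])\in\mathbf C^e\times\mathbf P^m:\ b\in\mathbf C\lambda,\ \sum a_k\lambda_k=0\Big\}.$$

This is a vector bundle over $\mathbf P^m$ whose fibers are isotropic subspaces of $\mathbf C^e$ of dimension $m+1$.

A local parameter of $S$ at $0$ gives a function on $(\mathcal C,0)$. Let $\ell$ be its linear part. Since $W_0$ has a node, $\ker\ell$ is a nondegenerate quadratic space of dimension $2m+1$. It contains no isotropic subspace of dimension $m+1$. Thus $\ell$ is nonzero on every fiber of $\mathcal N$, and the map to $S$ is a submersion along the zero section.

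So $\mathcal W'\to S$ is smooth along its whole special fiber. By properness it is smooth after shrinking $S$. Property (i) is clear.

**Step 4.** Fix a small disc $D$ around $0$. Choose $B$ so that $\pi^{-1}(B)$ lies in a disjoint union of disc bundles in the spaces $\mathcal N$, all contained in $\mathcal W'_D$.

The class $\pi_s^*\xi$ has compact support in $\pi^{-1}(B)\cap W'_s$. Each disc bundle retracts onto its zero section. Hence the image of $\pi_s^*\xi$ in $H_{2m}(\mathcal W'_D)$ is a combination of the classes of these copies of $\mathbf P^m\subset W'_0$. Parallel transport is given by the homotopy equivalences $W'_s\hookrightarrow\mathcal W'_D\hookleftarrow W'_0$. This proves (ii). ∎

## 2. Proof of the main theorems

**2.1. A family of double covers.** Let $f$ be a Morse fibration with $n=2m$, and fix $c$. Extend $f$ to a morphism of smooth projective varieties $\overline X\to\overline C$. Choose $\overline C\to\mathbf P^1$ taking $c$ to $0$, unramified over $0$, and such that the other points over $0$ are regular values.

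The zero fiber of the composite is the disjoint union of $X_c$ and smooth components. These components do not affect $\theta$. So for Theorem 1 we may assume that $X$ is projective, $f:X\to\mathbf P^1$, and $Y=f^{-1}(0)$ is nodal. We also arrange that $\infty$ is a regular value. The other fibers may now have arbitrary singularities.

Let $S$ be the affine line with those $s\ne0$ removed for which $-s^2$ is a critical value. Set

$$\mathcal W=\{(x,y,s)\in X\times\mathbf P^1\times S:\ f(x)=y^2-s^2\}. \tag{2.1.1}$$

The fiber $W_s$ is the double cover of $X$ branched along the fibers over $-s^2$ and $\infty$. It is smooth for $s\ne0$. The family satisfies the hypotheses of Proposition 1.4, with $\Sigma$ the set of points $(p_i,0,0)$.

There are two embeddings $i_\pm:Y\to W_s$, given by $y=\pm s$. For $u\in H_{2m}(Y)$ put

$$\xi_s=i_{+*}u-i_{-*}u\in H_{2m}(W_s). \tag{2.1.2}$$

The embeddings are defined over all of $S$. So the $\xi_s$ form a global flat section over $S\setminus0$.

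For small real $s>0$, the vanishing cycle of $W_0$ at $(p_i,0)$ is the sphere

$$\Delta_i=\{(x,y):\ x\in\sqrt{-1}\,\mathbf R^{2m},\ y\in\mathbf R,\ y^2+|x|^2=s^2\},$$

in the coordinates of 1.1.

**2.2. Proposition.** *For small $s>0$, the class $\xi_s$ is a linear combination of the $\Delta_i$. With suitable orientations,*

$$i_{+*}u\cdot\Delta_i=\theta_i(u),\qquad \xi_s\cdot\Delta_i=2\theta_i(u)\qquad\text{for all }u\in H_{2m}(Y). \tag{2.2.1}$$

*Proof.* The two embeddings coincide at $s=0$. So $\xi_s$ lies in the kernel of the specialization map $H_{2m}(W_s)\to H_{2m}(W_0)$. The vanishing cycles span this kernel.

The sphere $\Delta_i$ meets $i_\pm(Y)$ only at its pole $(p_i,\pm s)$. Near either pole, $W_s\to X$ is a local isomorphism taking $i_\pm(Y)$ to $Y$ and $\Delta_i$ to $L_i$. The two hemispheres induce opposite orientations on $L_i$. By (1.1.1) we get $i_{\pm*}u\cdot\Delta_i=\pm\theta_i(u)$. ∎

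**2.3. Proof of Theorem 1.** We may assume $n=2m$, and use the notation of 2.1. Given $u\in H_{2m}(Y)$, we look for $z\in\mathrm{CH}_m(Y)$ with $\theta(z)=2\theta(u)$.

**Step 1** (the flat class is algebraic). Apply Proposition 1.4 to (2.1.1). The classes $\pi_s^*\xi_s$ form a flat section over $S\setminus0$ of a local system defined on all of $S$. This section therefore extends to $S$.

By Proposition 2.2, $\xi_s$ is represented by a cycle in $B\cap W_s$ for small $s>0$. So the value of the section at $0$ is algebraic by Proposition 1.4(ii). Now (V) shows that every $\pi_s^*\xi_s$ is algebraic. Applying $\pi_{s*}$, we see that $\xi_s$ is algebraic for all $s\in S\setminus0$.

**Step 2** (spreading out). The relative Hilbert schemes have countably many components. So after a finite étale base change of a dense open subset of $S$, the section $\xi$ is represented by a relative cycle. Since $\xi$ is a global section over $S\setminus 0$, pushing this cycle forward and dividing by the degree gives a representative over the open subset itself.

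Put $X^\circ=f^{-1}(\mathbf A^1)$ and

$$\mathcal W^\circ=\{(x,y,s)\in X^\circ\times\mathbf A^2:\ f(x)=y^2-s^2\}.$$

Restricting and taking closures, we get $\mathcal Z\in\mathrm{CH}_{m+1}(\mathcal W^\circ)$ whose class on the fiber $\mathcal W^\circ_s$ is the restriction of $\xi_s$, for all small $s\ne0$.

**Step 3** (returning to $Y$). This is the Chow group form of Knörrer's periodicity [Kn]. With $a=y-s$ and $b=y+s$, the equation of $\mathcal W^\circ$ is $f(x)=ab$. The divisor $\{a=0\}$ is $Y\times\mathbf A^1$, embedded by $i_+$. Its complement is $X^\circ\times\mathbf G_m$. The projection $p:\mathcal W^\circ\to X^\circ$ is flat. Localization and homotopy invariance give

$$\mathcal Z=p^*\gamma+i_{+*}(z\times\mathbf A^1),\qquad \gamma\in\mathrm{CH}_m(X^\circ),\quad z\in\mathrm{CH}_m(Y).$$

Restrict this equality to $\mathcal W^\circ_s$ for small $s>0$, and intersect with the compact sphere $\Delta_i$. The term $p^*\gamma$ contributes zero, because $p(\Delta_i)$ lies in a ball in the smooth variety $X^\circ$. By (2.2.1),

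$$2\theta_i(u)=\xi_s\cdot\Delta_i=i_{+*}z\cdot\Delta_i=\theta_i(z)$$

for every $i$. This proves Theorem 1. ∎

**2.4. Proof of Theorem 2.** Assume (a). Let $c$ be a point with $P_c\ne0$, so that $n=2m$. Put $\rho=\dim P_c$.

By (1.1.2), the intersection form on $H_n(Y)$ has rank $\rho$ and factors through $\theta$. By (a), it has the same rank on the algebraic classes. Choose $z_k,z'_k\in\mathrm{CH}_m(Y)$, $1\le k\le\rho$, with $z_k\cdot z'_l=\delta_{kl}$, and set

$$\pi_c=\sum_kz'_k\times z_k\in A.$$

This is a projector whose image is a sum of $\rho$ Tate motives over $c$. Its realization is a direct summand of (0.1) of rank $\rho$ supported at $c$. There are no nonzero morphisms between intersection complexes with different supports. So $\pi_c$ acts on the perverse cohomology as the projection to $P_c$.

The $\pi_c$ are mutually orthogonal. Put $\epsilon=1-\sum_c\pi_c$. Then $\epsilon A\epsilon\to A_\eta$ is surjective, with kernel contained in $I$.

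Let $x\in\epsilon A\epsilon$ lift a projector of $A_\eta$. Since $x^2-x\in I$, Lemma 1.3 shows that the commutative algebra generated by $\epsilon$ and $x$ is finite-dimensional. Idempotents lift along surjections of such algebras. So the given projector lifts to a projector $\pi\in\epsilon A\epsilon$.

Replace $\epsilon$ by $\epsilon-\pi$ and repeat. In this way the Chow–Künneth projectors of the generic fiber lift to orthogonal projectors $\pi_k$ with sum $\epsilon$, the last one being defined as the remainder. They kill every $P_c$. Their action on $\mathrm{IC}_C(L^j)$ is determined by its restriction to a dense open subset, so it is the required one. This proves (b).

Conversely, assume (b) with $n=2m$. Write $\pi_c=\nu_*\alpha\nu^*$ as in (1.2.1). It acts as the identity on the subspace $P_c$ of the stalk $H^n(Y)$. For $\beta\in P_c$ this says

$$\beta=\iota\big(\nu_*\alpha_*\nu^*\beta\big).$$

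The class in parentheses is algebraic by (1.1.3). So $\iota$ maps the algebraic classes onto $P_c$, and (1.1.2) gives (a).

The last assertion follows from Proposition 1 and Theorem 1. ∎

**2.5. Proof of Theorem 3.** Let $n_j=\dim X_j$, and let $\varphi:V_1\to V_2$ be equivariant. By [De], §4, $H^{n_j-1}(X_{j,t})$ is the direct sum of $V_j$ and the monodromy invariants.

If $n_1+n_2$ is odd, the local monodromies are semisimple on one side and unipotent on the other. The image of $\varphi$ then has trivial monodromy, so $\varphi=0$. Assume from now on that $n_1+n_2=2m$.

Choose the coordinate on $\mathbf P^1$ so that $\infty\in U\setminus\{t\}$, and set

$$X=\{(x_1,x_2,\tau)\in X_1\times X_2\times\mathbf A^1:\ f_1(x_1)=f_2(x_2)+\tau\}.$$

The projection $\tau:X\to\mathbf A^1$ is projective, and it is smooth where $f_1=f_2=\infty$. The rest of $X$ is $X_1^\circ\times X_2^\circ$, where $X_j^\circ=f_j^{-1}(\mathbf A^1)$. There $\tau=f_1-f_2$ has nondegenerate critical points. So $\tau$ is a Morse fibration with $\dim X=2m$, and its zero fiber is $Y=X_1\times_{\mathbf P^1}X_2$.

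Extend $\varphi$ by zero on the invariants. It becomes an invariant class in $H^{2m-2}(X_{1,t}\times X_{2,t})$. By the global invariant cycle theorem [De], this class comes from $\widetilde Y$. Pushing forward, we get $u\in H_{2m}(Y)$ whose restriction to $X_{1,t}\times X_{2,t}$ is $\varphi$.

By Theorem 1 there is $z\in\mathrm{CH}_m(Y)$ with $\theta(z)=\theta(u)$. By (0.2), $u-[z]$ is the specialization of a class

$$v\in H_{2m}(X_\tau)=H^{2m-2}(X_\tau)$$

on a nearby fiber of $\tau$.

The fibers of $\tau$ have dimension $2m-1$ and only nodes as singularities. So $R^{2m-2}\tau_*\mathbf Q$ is locally constant on $\mathbf A^1$, and $v$ is monodromy invariant. Hence $v$ is the restriction of a class $\overline v$ on a smooth compactification of $X$, and $u-[z]=\overline v\cap[Y]$.

The restriction of $\overline v$ to $X_1^\circ\times X_2^\circ$ has lowest weight. It therefore also comes from $X_1\times X_2$, by [De], 3.2.17. So on $X_{1,t}\times X_{2,t}$, the class $u-[z]$ is a sum of products of classes restricted from $X_1$ and $X_2$. Such a correspondence kills $V_1$. Thus $z$ induces $\varphi$ on $V_1$. ∎

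**2.6. Proof of the Corollary.** The pencil spanned by $Y$ and a general hypersurface has smooth total space. It is a Morse fibration over a neighborhood of the point corresponding to $Y$.

For $k\ne2m-1,2m$ we have $H_k(Y)=H_k(X_t)$. This group vanishes for odd $k$, and is spanned by a linear section for even $k$. The group $H_{2m}(X_t)$ is also spanned by a linear section. So (0.2) and Theorem 1 show that $H_{2m}(Y)$ is spanned by algebraic cycles.

For $k>0$ there are exact sequences

$$\bigoplus_iH_k(Q_i)\to H_k(\widetilde Y)\to H_k(Y),$$

and algebraic cycles on $Y$ lift to $\widetilde Y$. Hence all the even cohomology of $\widetilde Y$ is algebraic, and its odd cohomology is concentrated in the middle degree.

Dual bases of algebraic classes now give orthogonal Chow projectors in the even degrees. Their complement is the middle projector. The inverses of the hard Lefschetz isomorphisms in even degrees are sums of external products of algebraic classes, so they are algebraic. ∎

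**2.7. Remark.** Let $\alpha$ be a primitive class of degree $2m$ on a smooth projective variety of dimension $2m$. Suppose that its restriction to a nodal hypersurface section $Y$ is nonzero. In a general pencil through $Y$, this restriction lies in $P_c$. Under (V), Theorem 1 gives an algebraic cycle on $Y$ that pairs nontrivially with $\alpha$. In [Th] the corresponding step uses the Hodge conjecture for $\widetilde Y$, by induction on the dimension. Here (V) replaces that induction, so the nodal criterion can be applied to one variety at a time.
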